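\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\UT}{\mathsf{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}^*}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tB}{\widetilde{\bm{B}}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bO}{\bm{O}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bB}{\bm{B}}
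\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\be}{\bm{e}}
\newcommand{\bw}{\bm{w}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wc}{\xrightarrow{W_2}}
\newcommand{\bydef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spn}{span}

\title{A Direct Proof of State Evolution for Orthogonal Approximate Message Passing in Rectangular Spiked Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the state evolution theorem of Chen, Liu and Ma for orthogonal approximate message passing (OAMP) in the rectangular spiked model with rotationally invariant noise. The existing proof replaces the matrix denoisers by polynomials, expands them around the noise matrix, and analyzes an auxiliary algorithm. We work with the observed matrix itself, whose law is unchanged by rotations that fix the signal. When Gram--Schmidt is applied to the trajectory, this symmetry shows that the new direction in each iterate is asymptotically Gaussian, and that the new direction in each denoised vector sees only the normalized traces of the matrix denoisers. The theorem then follows by computing inner products. Singular covariances need no separate treatment, the model assumptions are weaker than before, and state evolution under spectral initialization follows in a few lines.
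\end{abstract}

\tableofcontents

\section{Introduction}

Let two unknown vectors $\bu_*\in\R^M$ and $\bv_*\in\R^N$ be observed through the \emph{rectangular spiked model}
\begin{equation}\label{eq:model}
\bY=\frac{\theta}{\sqrt{MN}}\,\bu_*\bv_*^\UT+\bW\in\R^{M\times N},
\end{equation}
with signal strength $\theta>0$ and noise $\bW$. Approximate message passing (AMP) algorithms estimate these vectors by alternating matrix multiplication with entrywise denoising. Their analysis rests on \emph{state evolution}: in high dimensions, each iterate looks like a multiple of the signal plus Gaussian noise, with parameters given by a deterministic recursion.

For Gaussian $\bW$, state evolution goes back to the conditioning method of Bolthausen \cite{Bolthausen} and Bayati and Montanari \cite{BM}; see \cite{MV} for spiked models. The method was carried over to rotationally invariant (RI) matrices by Rangan, Schniter and Fletcher \cite{RSF} and Takeuchi \cite{Takeuchi}, whose results cover orthogonal AMP (OAMP) \cite{MaPing} in linear models, and by Fan \cite{Fan} for a general class of iterations. A combinatorial approach to RI matrices appears in \cite{GJKP}.

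In a spiked model with RI noise, OAMP applies nonlinear functions to the spectrum of $\bY$. These results then do not apply directly, because $\bY$ is not RI and a function of $\bY$ does not split into a signal term and a noise term. Dudeja, Liu and Ma \cite{DLM} overcame this for symmetric matrices, and Chen, Liu and Ma \cite[Theorem~1]{CLM} followed the same route for \eqref{eq:model}. The latter theorem is our subject. It underlies the comparison of OAMP with the replica prediction in \cite{Replica}. The only proof we know of is that of \cite[Appendices~B and~C]{CLM}, to which the later account \cite{CLM2} also refers.

That proof has five stages. It establishes state evolution for a general algorithm driven by $\bW$, assuming nonsingular covariances. It removes this assumption by the perturbation argument of \cite{BMN,Fan}. It approximates the matrix denoisers by polynomials. It expands these polynomials around $\bW$, which yields an auxiliary algorithm with recursively defined denoisers, and shows that this algorithm tracks the original one. Finally, it converts the parameters of the auxiliary algorithm back into spectral measures of $\bY$. Spectral initialization takes a further reduction, by resolvent formulas in \cite{CLM} and by an artificial first phase in the earlier works \cite{MoV,ZWF}.

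\paragraph{Our Contributions.}
We show that the passage from $\bY$ to $\bW$ and back is unnecessary. The law of $\bY$ is invariant under the rotations that fix $\bu_*$ and $\bv_*$, so the two signals can be treated as the first two vectors of the trajectory.
\begin{itemize}
\item \textbf{One Symmetry Argument:} We orthonormalize the trajectory and observe that a random rotation fixing the first $k$ basis vectors preserves the law of the whole model. This describes the next basis vector, whether it comes from a denoiser or from a matrix multiplication (Proposition~\ref{prop:frame}). No orthogonality constraint is used at this stage.
\item \textbf{State Evolution from Inner Products:} In this basis, the divergence-free and trace-free constraints each make one family of coefficients vanish, and the covariance is one more inner product (Theorem~\ref{thm:SE}). There is no polynomial approximation and no auxiliary algorithm. No Gram matrix is inverted, so no perturbation argument is needed. Only textbook facts are quoted.
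\item \textbf{Spectral Initialization as a Special Case:} The projection onto the outlier singular vectors is itself a trace-free matrix denoiser. Theorem~\ref{thm:SE} therefore covers the initialization of \cite{CLM} (Theorem~\ref{thm:spec}).
\end{itemize}

Several ingredients have precedents. Our resampling lemma is a form of Haar conditioning \cite{RSF,Takeuchi}. Orthonormal bases built along a trajectory are used in \cite{Bolthausen,Lu,LiWei,Reeves}, and in the recent analysis of OAMP for linear models by \c{C}akmak et al.\ \cite{Cakmak}. Substitute vectors for degenerate Gram--Schmidt steps appear in \cite{Reeves,Cakmak}. That adaptive queries to an RI matrix behave like independent random vectors is the idea of the block Krylov reduction in \cite{Chewi}. Invariance under rotations fixing the spike is a classical tool for a single eigenvector \cite{Paul,ChenKunisky}. The $2\times2$ resolvent computation in Appendix~\ref{app:spectral} follows \cite{BGN,CLM} and is included for completeness. Our contribution is to run the symmetry argument directly on functions of the spiked matrix.

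\medskip
The following notation is used throughout.\\
\emph{Algebra.} Put $L=M+N$. We regard $\R^M$ and $\R^N$ as the two \emph{blocks} of $\R^L=\R^M\oplus\R^N$, padding vectors and matrices with zeros when needed. The diagonal blocks of $\bB\in\R^{L\times L}$ are $\bB_{11}$ and $\bB_{22}$. The group $\GG$ consists of the matrices $\bO=\diag(\bO_1,\bO_2)$ with $\bO_1\in\mathbb O(M)$ and $\bO_2\in\mathbb O(N)$. The symmetric dilation of $\bY$ is $\widehat{\bY}=\left[\begin{smallmatrix}0&\bY\\ \bY^\UT&0\end{smallmatrix}\right]$.\\
\emph{Probability and Analysis.} For a finite signed measure $\chi$ on $\R$, we write $\av{\varphi}_\chi=\int\varphi\,d\chi$ and $\cS_\chi(z)=\int(z-\lambda)^{-1}\,d\chi(\lambda)$. Sans-serif letters denote limiting random variables.

\section{Preliminaries}

This section fixes the model and the mode of convergence, and introduces the three measures in which state evolution is expressed.

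\subsection{Model Assumptions and High-Dimensional Limits}

\begin{definition}[Convergence and equivalence]
For vectors of length $n\in\{M,N\}$, we write $(\bw_1,\dots,\bw_\ell)\wc(\mathsf W_1,\dots,\mathsf W_\ell)$ if the empirical distribution of the $n$ rows converges to the law of the right side in Wasserstein-2 distance. We write $\bw\simeq\bw'$ if $\|\bw-\bw'\|^2/n\to0$. For random vectors, both are meant almost surely.
\end{definition}

By Fact~\ref{fact:W2} in Appendix~\ref{app:facts}, this agrees with the definition through pseudo-Lipschitz test functions in \cite{CLM}.

\begin{assumption}\label{ass:main}
The model \eqref{eq:model} and the side information $\bm a\in\R^{M\times d}$, $\bm b\in\R^{N\times d}$, with $d$ fixed, satisfy the following.
\begin{enumerate}
\item[(a)] $N=N(M)$ and $M/N\to\delta\in(0,1]$ as $M\to\infty$.
\item[(b)] $(\bu_*,\bm a)\wc(\mathsf U_*,\mathsf A)$ and $(\bv_*,\bm b)\wc(\mathsf V_*,\mathsf B)$, with $\E[\mathsf U_*^2]=\E[\mathsf V_*^2]=1$.
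\item[(c)] $\bW=\bm U_W\bm D\bm V_W^\UT$, where $\bm U_W$ and $\bm V_W$ are independent Haar orthogonal matrices, independent of $(\bu_*,\bm a,\bv_*,\bm b)$. The $M\times N$ diagonal matrix $\bm D$ is deterministic, and $\|\bm D\|_{\rm op}\le C$ for a constant $C$. The empirical spectral distribution of $\bW\bW^\UT$ converges weakly to $\mu$. We put $\tmu=\delta\mu+(1-\delta)\delta_{\{0\}}$.
\end{enumerate}
\end{assumption}

The next assumption is in force only where we say so.

\begin{assumption}\label{ass:edge}
The largest distance from an eigenvalue of $\bW\bW^\UT$ to $\supp(\mu)$ tends to zero.
\end{assumption}

Both assumptions are made in \cite{CLM}, together with Wasserstein convergence of every order in (b) and a H\"older continuous density for $\mu$. We need neither of these two extra conditions.

\subsection{Limiting Spectral Measures and Outliers}

\begin{definition}[Signal--eigenspace spectral measures \cite{CLM}]
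The measures $\nu_{M,1},\nu_{N,2}$ on $\R_+$ and the signed measure $\nu_{L,3}$ on $\R$ are given by
\[
\av{\varphi}_{\nu_{M,1}}=\frac{\av{\bu_*,\varphi(\bY\bY^\UT)\bu_*}}{M},\qquad
\av{\varphi}_{\nu_{N,2}}=\frac{\av{\bv_*,\varphi(\bY^\UT\bY)\bv_*}}{N},\qquad
\av{\varphi}_{\nu_{L,3}}=\frac{\av{\bu_*,\varphi(\widehat\bY)\bv_*}}{L}.
\]
\end{definition}

For $z\notin\supp(\mu)$, let
\[
\mathcal C(z)\bydef\cS_\mu(z)\bigl(\delta z\cS_\mu(z)+1-\delta\bigr),\qquad \Gamma(z)\bydef1-\theta^2\mathcal C(z).
\]
Thus $\mathcal C(z)=z\cS_\mu(z)\cS_{\tmu}(z)$ when $z\neq0$.

\begin{lemma}[Spectral limits]\label{lem:spectral}
Under Assumption~\ref{ass:main}, the following hold almost surely.
\begin{enumerate}
\item The measures $\nu_{M,1},\nu_{N,2},\nu_{L,3}$ converge weakly to deterministic, compactly supported measures $\nu_1,\nu_2,\nu_3$. These are determined by the following formulas for large real $z$:
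\begin{equation}\label{eq:stieltjes}
\cS_{\nu_1}(z)=\frac{\cS_\mu(z)}{\Gamma(z)},\qquad
\cS_{\nu_2}(z)=\frac{\cS_{\tmu}(z)}{\Gamma(z)},\qquad
\cS_{\nu_3}(z)=\frac{\sqrt\delta}{1+\delta}\,\frac{\theta\,\mathcal C(z^2)}{\Gamma(z^2)}.
\end{equation}
\item Call a Borel function $\varphi:\R_+\to\R$ \emph{regular} if it is bounded on bounded sets and continuous at $(\mu+\nu_1+\nu_2)$-almost every point. For regular $\varphi$, with $[\varphi]\bydef\av{\sigma\varphi(\sigma^2)}_{\nu_3}$,
\begin{gather}
\av{\varphi}_{\nu_{M,1}}\to\av{\varphi}_{\nu_1},\qquad
\av{\varphi}_{\nu_{N,2}}\to\av{\varphi}_{\nu_2},\qquad
\tfrac1L\av{\bu_*,\varphi(\bY\bY^\UT)\bY\bv_*}\to[\varphi],\label{eq:forms}\\
\tfrac1M\Tr\varphi(\bY\bY^\UT)\to\av{\varphi}_\mu,\qquad
\tfrac1N\Tr\varphi(\bY^\UT\bY)\to\av{\varphi}_{\tmu}.\label{eq:traces}
\end{gather}
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:spectral-1}.\end{proof}

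Regular functions form an algebra that contains all continuous functions. The next lemma is needed only for denoisers that behave badly away from the spectrum, and for spectral initialization. Define
\[
\cK\bydef\{\lambda\in\R\setminus\supp(\mu):\Gamma(\lambda)=0\},\qquad \Lambda\bydef\supp(\mu)\cup\cK.
\]
The set $\Lambda$ is compact because $\Gamma\to1$ at infinity. Also $\cK\subset(0,\infty)$, because $\mathcal C(\lambda)\le0$ for $\lambda\le0$ outside $\supp(\mu)$.

\begin{lemma}[Outliers]\label{lem:outliers}
Under Assumptions~\ref{ass:main} and~\ref{ass:edge}, the following hold almost surely.
\begin{enumerate}
\item Each neighborhood of $\Lambda$ contains the spectrum of $\bY\bY^\UT$ for all large $M$.
\item For $\lambda_*\in\cK$, each small enough open interval around $\lambda_*$ contains exactly one eigenvalue of $\bY\bY^\UT$, counted with multiplicity, for all large $M$. Both $\nu_1(\{\lambda_*\})$ and $\nu_2(\{\lambda_*\})$ are positive.
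\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:spectral-2}.\end{proof}

\section{Orthogonal Approximate Message Passing Algorithms}

We recall the algorithm of \cite{CLM} and state the theorem. We then state the one probabilistic fact about the iterates that its proof requires.

\subsection{The Algorithm and Its State Evolution}\label{sec:OAMP}

\begin{definition}[OAMP algorithm]
For $t\ge1$, let $\bm f_t=f_t(\bu_1,\dots,\bu_{t-1};\bm a)$ and $\bm g_t=g_t(\bv_1,\dots,\bv_{t-1};\bm b)$, where the \emph{iterate denoisers} $f_t,g_t$ act row by row, and set
\begin{equation}\label{eq:OAMP}
\begin{aligned}
\bu_t&=F_t(\bY\bY^\UT)\,\bm f_t+\tF_t(\bY\bY^\UT)\bY\bm g_t,\\
\bv_t&=G_t(\bY^\UT\bY)\,\bm g_t+\tG_t(\bY^\UT\bY)\bY^\UT\bm f_t.
\end{aligned}
\end{equation}
The \emph{matrix denoisers} $F_t,\tF_t,G_t,\tG_t:\R_+\to\R$ are Borel functions acting on eigenvalues. No denoiser depends on the dimension.
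\end{definition}

\paragraph{State Evolution Random Variables.}
Let
\[
\mathsf U_t=\mu_{u,t}\mathsf U_*+\mathsf Z_{u,t},\qquad \mathsf V_t=\mu_{v,t}\mathsf V_*+\mathsf Z_{v,t}.
\]
Here $(\mathsf Z_{u,t})_t$ is a centered Gaussian sequence with covariance $(\Sigma_{u,st})$, independent of $(\mathsf U_*,\mathsf A)$, and likewise for $(\mathsf Z_{v,t})_t$. Put $\mathsf F_t=f_t(\mathsf U_{<t};\mathsf A)$, $\mathsf G_t=g_t(\mathsf V_{<t};\mathsf B)$ and
\[
\alpha_t=\E[\mathsf U_*\mathsf F_t],\quad \beta_t=\E[\mathsf V_*\mathsf G_t],\quad
\sigma^2_{f,st}=\E[\mathsf F_s\mathsf F_t]-\alpha_s\alpha_t,\quad
\sigma^2_{g,st}=\E[\mathsf G_s\mathsf G_t]-\beta_s\beta_t.
\]
With the bracket $[\,\cdot\,]$ of Lemma~\ref{lem:spectral}, the parameters are defined recursively by
\begin{align}
\mu_{u,t}&=\alpha_t\av{F_t}_{\nu_1}+(1+\delta^{-1})\beta_t[\tF_t],\qquad
\mu_{v,t}=\beta_t\av{G_t}_{\nu_2}+(1+\delta)\alpha_t[\tG_t],\label{eq:mean}\\[4pt]
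\Sigma_{u,st}&=\alpha_s\alpha_t\av{F_sF_t}_{\nu_1}+\delta^{-1}\beta_s\beta_t\av{\lambda\tF_s\tF_t}_{\nu_2}
+(1+\delta^{-1})\bigl(\alpha_s\beta_t[F_s\tF_t]+\alpha_t\beta_s[F_t\tF_s]\bigr)\notag\\
&\quad+\sigma^2_{f,st}\av{F_sF_t}_\mu+\delta^{-1}\sigma^2_{g,st}\av{\lambda\tF_s\tF_t}_{\tmu}-\mu_{u,s}\mu_{u,t},\label{eq:covu}\\[4pt]
\Sigma_{v,st}&=\beta_s\beta_t\av{G_sG_t}_{\nu_2}+\delta\alpha_s\alpha_t\av{\lambda\tG_s\tG_t}_{\nu_1}
+(1+\delta)\bigl(\beta_s\alpha_t[G_s\tG_t]+\beta_t\alpha_s[G_t\tG_s]\bigr)\notag\\
&\quad+\sigma^2_{g,st}\av{G_sG_t}_{\tmu}+\delta\sigma^2_{f,st}\av{\lambda\tG_s\tG_t}_{\mu}-\mu_{v,s}\mu_{v,t}.\label{eq:covv}
\end{align}
The proof will show that these covariances are positive semidefinite. They may be singular.

\paragraph{Constraints on the Denoisers.}
The iterate denoisers are Lipschitz and continuously differentiable. The matrix denoisers satisfy one of two conditions:
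\begin{enumerate}
\item[(R1)] they are regular; or
\item[(R2)] Assumption~\ref{ass:edge} holds, and they are bounded near $\Lambda$ and continuous at $(\mu+\nu_1+\nu_2)$-almost every point of $\Lambda$.
\end{enumerate}
Finally, we impose the \emph{trace-free} and \emph{divergence-free} constraints
\begin{gather}
\av{F_t}_\mu=\av{G_t}_{\tmu}=0,\label{eq:tracefree}\\
\E[\partial_sf_t(\mathsf U_{<t};\mathsf A)]=\E[\partial_sg_t(\mathsf V_{<t};\mathsf B)]=0\qquad(s<t).\label{eq:divfree}
\end{gather}

\begin{theorem}[State evolution; cf.\ {\cite[Theorem~1]{CLM}}]\label{thm:SE}
Under Assumption~\ref{ass:main} and the constraints above, for every fixed $T$, almost surely,
\begin{align*}
(\bu_*,\bu_1,\dots,\bu_T;\bm a)&\wc(\mathsf U_*,\mathsf U_1,\dots,\mathsf U_T;\mathsf A),\\
(\bv_*,\bv_1,\dots,\bv_T;\bm b)&\wc(\mathsf V_*,\mathsf V_1,\dots,\mathsf V_T;\mathsf B).
\end{align*}
\end{theorem}
\begin{proof}See Appendix~\ref{app:SE}.\end{proof}

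\begin{remark}[The continuity hypothesis]\label{rem:cont}
In \cite{CLM} the matrix denoisers are described as continuous on $\supp(\mu)$, while the proof also uses continuity at the outliers $\cK$ (see Appendix~A.5 there). Some condition at the outliers is necessary. Take $\lambda_*\in\cK$, $F_1=\mathbf 1_{\{\lambda_*\}}$, $\tF_1=0$ and $\bm f_1=\bm a=\bu_*$. For large $M$, the number $\lambda_*$ is almost surely not an eigenvalue of $\bY\bY^\UT$ (see the end of Appendix~\ref{app:spectral-2}). Hence $\bu_1=0$, although $\mu_{u,1}=\nu_1(\{\lambda_*\})>0$. We therefore read the hypothesis of \cite{CLM} as continuity at every point of $\Lambda$, which implies (R2). Denoisers continuous on all of $\R_+$ satisfy (R1).
\end{remark}

\subsection{The Gram--Schmidt Frame of the Trajectory}

\begin{definition}[Frame]\label{def:frame}
Fix $T$ and let $M,N>2T$. Apply Gram--Schmidt in $\R^L$ to the first list below, and name the resulting orthonormal vectors as in the second:
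\[
\begin{array}{rcccccccccccl}
(\bw_k)_k=(&\bu_*,&\bv_*,&\bm f_1,&\bm g_1,&\bu_1,&\bv_1,&\dots,&\bm f_T,&\bm g_T,&\bu_T,&\bv_T&),\\
(\be_k)_k=(&\bm p_0,&\bm q_0,&\bm p_1,&\bm q_1,&\bm x_1,&\bm z_1,&\dots,&\bm p_T,&\bm q_T,&\bm x_T,&\bm z_T&).
\end{array}
\]
The entries alternate between the blocks $\R^M$ and $\R^N$. We call $\bu_t,\bv_t$ \emph{outputs}, and $\bu_*,\bv_*,\bm f_t,\bm g_t$ \emph{inputs}. If $\bw_k\in\spn(\be_1,\dots,\be_{k-1})$, we form $\be_k$ from a substitute. This is the first column of $\bm I_L$ (for an input) or of $\bR\bydef\diag(\bm U_W,\bm V_W)$ (for an output) that lies in the correct block and outside this span. In all cases, $\bw_k\in\spn(\be_1,\dots,\be_k)$.
\end{definition}

A \emph{spectral matrix} is one of $\varphi(\bY\bY^\UT)$, $\varphi(\bY\bY^\UT)\bY$, $\varphi(\bY^\UT\bY)$, $\varphi(\bY^\UT\bY)\bY^\UT$ with $\varphi$ Borel, placed in the corresponding block of an $L\times L$ matrix. Transposes and products of spectral matrices are spectral. Each spectral matrix $\bB=\bB(\bY)$ satisfies
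\begin{equation}\label{eq:equiv}
\bB(\bO_1\bY\bO_2^\UT)=\bO\,\bB(\bY)\,\bO^\UT\qquad(\bO\in\GG).
\end{equation}

\begin{proposition}[Limits of the frame]\label{prop:frame}
Under Assumption~\ref{ass:main}, the following hold almost surely, for arbitrary Borel denoisers.
\begin{enumerate}
\item \textbf{Outputs are Gaussian.} With $\mathsf X_1,\dots,\mathsf X_T$ i.i.d.\ $\mathcal N(0,1)$ and independent of $(\mathsf U_*,\mathsf A)$,
\[
(\bu_*,\bm a,\sqrt M\bm x_1,\dots,\sqrt M\bm x_T)\wc(\mathsf U_*,\mathsf A,\mathsf X_1,\dots,\mathsf X_T).
\]
The analogous statement holds for $(\bv_*,\bm b,\sqrt N\bm z_1,\dots,\sqrt N\bm z_T)$.
\item \textbf{Inputs see only traces.} Let $\bB$ be a spectral matrix with $\limsup\|\bB\|_{\rm op}<\infty$ almost surely. For $1\le t\le T$,
\[
\av{\bm p_t,\bB\bm p_t}-\tfrac1M\Tr\bB_{11}\to0,\qquad \av{\bm q_t,\bB\bm q_t}-\tfrac1N\Tr\bB_{22}\to0.
\]
Moreover, $\av{\be,\bB\be'}\to0$ for any two distinct members $\be,\be'$ of $\{\bm p_0,\bm q_0,\dots,\bm p_T,\bm q_T\}$, other than the pair $\{\bm p_0,\bm q_0\}$.
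\end{enumerate}
\end{proposition}
\begin{proof}See Appendix~\ref{app:frame}.\end{proof}

The two constraints now have a plain meaning. By \eqref{eq:divfree}, the vector $\bm f_t$ has asymptotically no component along the $\bm x_j$, so Claim~2 computes every inner product we need. By \eqref{eq:tracefree}, the vector $\bu_t$ has asymptotically no component along $\bm p_1,\dots,\bm p_t$, so Claim~1 shows that it is signal plus Gaussian noise.

\section{OAMP with Spectral Initialization}

We next apply Theorem~\ref{thm:SE} to an algorithm started from the outlier singular vectors. Let Assumptions~\ref{ass:main} and~\ref{ass:edge} hold, and let $\cK=\{\lambda_1,\dots,\lambda_K\}$ be finite and nonempty. Choose small open intervals $I_k\ni\lambda_k$ as in Lemma~\ref{lem:outliers}, with disjoint closures that avoid $\supp(\mu)\cup\{0\}$, and let $I$ be their union. Let $\bu^{(k)},\bv^{(k)}$ be unit singular vectors of $\bY$ for the squared singular value in $I_k$. Put $\omega_i=\sum_k\nu_i(\{\lambda_k\})$. For signs $s_u,s_v\in\{\pm1\}$, consider the starting point
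\begin{equation}\label{eq:init}
\begin{aligned}
\bu_1&=\frac{s_u}{\sqrt{\omega_1}}\sum_{k=1}^K\sign\av{\bu^{(k)},\bu_*}\sqrt{M\nu_1(\{\lambda_k\})}\;\bu^{(k)},\\
\bv_1&=\frac{s_v}{\sqrt{\omega_2}}\sum_{k=1}^K\sign\av{\bv^{(k)},\bv_*}\sqrt{N\nu_2(\{\lambda_k\})}\;\bv^{(k)}.
\end{aligned}
\end{equation}
Theorem~2 of \cite{CLM} assumes that the relative signs of the outliers are estimated consistently. Its initializer then has the form \eqref{eq:init} for all large $M$, with random global signs $(s_u,s_v)$.

\begin{theorem}[State evolution with spectral initialization]\label{thm:spec}
Fix $(s_u,s_v)$, start from \eqref{eq:init}, and run \eqref{eq:OAMP} for $t\ge2$. Define the state evolution by \eqref{eq:mean}--\eqref{eq:covv}, taking
\[
F_1=\omega_1^{-1/2}\mathbf 1_I,\quad G_1=\omega_2^{-1/2}\mathbf 1_I,\quad \tF_1=\tG_1=0,\quad \mathsf F_1=s_u\mathsf U_*,\quad \mathsf G_1=s_v\mathsf V_*.
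\]
In particular, $\mu_{u,1}=s_u\sqrt{\omega_1}$, $\Sigma_{u,11}=1-\omega_1$, $\mu_{v,1}=s_v\sqrt{\omega_2}$ and $\Sigma_{v,11}=1-\omega_2$. If the denoisers for $t\ge2$ satisfy the constraints of Section~\ref{sec:OAMP}, then the conclusion of Theorem~\ref{thm:SE} holds.
\end{theorem}
\begin{proof}See Appendix~\ref{app:spec}.\end{proof}

\begin{remark}[Relation to the result of Chen, Liu and Ma]
If the global signs are random, Theorem~\ref{thm:spec} applies along the dimensions at which they take a given value. This is the convergence in \cite[Theorem~2]{CLM}, for general denoisers. There the recursion is further put in closed form for a particular optimal choice of denoisers; we do not revisit that calculation. The idea of treating the spectral step as one OAMP update is due to \cite{CLM}, where the update is written with resolvents of $\bW$.
\end{remark}

\section{Conclusions and Future Work}

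The effect of the spike on the dynamics of OAMP is confined to the three scalar limits in \eqref{eq:forms}. Everything else follows from invariance under rotations that fix the signal. Two questions remain outside this argument.
\begin{itemize}
\item \textbf{Rates:} We pass to a subsequence to avoid inverting Gram matrices, and so obtain no rate of convergence. It would be useful to have finite-sample bounds like those of \cite{Reeves,Cakmak} for the spiked model.
\item \textbf{Universality:} The proof uses exact rotational invariance, and does not address noise whose singular vectors are only approximately Haar.
\end{itemize}

\appendix

\section{Proofs of the Spectral Lemmas}\label{app:spectral}

Put $\bar\bu=\bu_*/\sqrt M$, $\bar\bv=\bv_*/\sqrt N$, $\bm E=[\bar\bu,\bar\bv]\in\R^{L\times2}$ and $J=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Then $\widehat\bY=\widehat\bW+\theta\bm EJ\bm E^\UT$. Almost surely, $\|\bY\|_{\rm op}\le\kappa\bydef C+2\theta$ for all large $M$.

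\subsection{Proof of Lemma~\ref{lem:spectral}}\label{app:spectral-1}

\paragraph{Proof of Claim 1.}
For rational $z>\kappa$, define the $2\times2$ matrices $\Phi_Y=\bm E^\UT(z-\widehat\bY)^{-1}\bm E$ and $\Phi_W=\bm E^\UT(z-\widehat\bW)^{-1}\bm E$. The vectors $\bm U_W^\UT\bar\bu$ and $\bm V_W^\UT\bar\bv$ have independent uniform directions, and their norms tend to one. The diagonal blocks of $(z-\widehat{\bm D})^{-1}$ are $z(z^2-\bm D\bm D^\UT)^{-1}$ and $z(z^2-\bm D^\UT\bm D)^{-1}$. Hence Fact~\ref{fact:gauss} gives, almost surely,
\begin{equation}\label{eq:PhiW}
\Phi_W\to\diag\bigl(z\cS_\mu(z^2),\,z\cS_{\tmu}(z^2)\bigr).
\end{equation}
The resolvent identity reads $\Phi_Y=\Phi_W+\theta\Phi_WJ\Phi_Y$, and $\theta\|\Phi_W\|_{\rm op}<1/2$ for large $M$. Therefore
\begin{equation}\label{eq:PhiY}
\Phi_Y=(I_2-\theta\Phi_WJ)^{-1}\Phi_W\to\frac1{\Gamma(z^2)}
\begin{bmatrix}z\cS_\mu(z^2)&\theta\,\mathcal C(z^2)\\ \theta\,\mathcal C(z^2)&z\cS_{\tmu}(z^2)\end{bmatrix}.
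\end{equation}
For $c\in\R^2$, let $\chi_c$ be the spectral measure of $\widehat\bY$ at the vector $\bm Ec$. It is a positive measure on $[-\kappa,\kappa]$ of bounded mass, with Stieltjes transform $c^\UT\Phi_Yc$. Such measures are weakly precompact, and each is determined by its transform at the rationals $z>\kappa$. So $\chi_c$ converges weakly to a deterministic limit.

Now $\nu_{M,1}$ and $\nu_{N,2}$ are the images of $\chi_{(1,0)}$ and $\chi_{(0,1)}$ under $\sigma\mapsto\sigma^2$, and
\[
\nu_{L,3}=\frac{\sqrt{MN}}{4L}\bigl(\chi_{(1,1)}-\chi_{(1,-1)}\bigr).
\]
Thus all three converge. The diagonal entries of $\Phi_Y$ are $z\cS_{\nu_{M,1}}(z^2)$ and $z\cS_{\nu_{N,2}}(z^2)$, and its off-diagonal entry is $L\cS_{\nu_{L,3}}(z)/\sqrt{MN}$. So \eqref{eq:PhiY} gives \eqref{eq:stieltjes}.

\paragraph{Proof of Claim 2.}
Weak convergence of positive measures extends to bounded functions that are almost everywhere continuous for the limit. This gives the first two limits in \eqref{eq:forms}. The third quantity equals $\av{\sigma\varphi(\sigma^2)}_{\nu_{L,3}}$. Since $\widehat\bY^2$ is block diagonal, both $\chi_{(1,1)}$ and $\chi_{(1,-1)}$ have image $\nu_{M,1}+\nu_{N,2}$ under squaring. Hence $\sigma\varphi(\sigma^2)$ is almost everywhere continuous for their limits, and the third limit follows.

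The matrix $\bY\bY^\UT-\bW\bW^\UT$ has rank at most two. By interlacing, the empirical spectral distribution of $\bY\bY^\UT$ also converges to $\mu$. Together with $\Tr\varphi(\bY^\UT\bY)=\Tr\varphi(\bY\bY^\UT)+(N-M)\varphi(0)$, this proves \eqref{eq:traces}.\qed

\subsection{Proof of Lemma~\ref{lem:outliers}}\label{app:spectral-2}

Let $\Gamma_M(\lambda)=\det(\lambda-\bY\bY^\UT)/\det(\lambda-\bW\bW^\UT)$. For rational $z>\kappa$, \eqref{eq:PhiW} gives
\[
\Gamma_M(z^2)=\frac{\det(z-\widehat\bY)}{\det(z-\widehat\bW)}=\det(I_2-\theta\Phi_WJ)\to\Gamma(z^2).
\]
With $\bm S=(\lambda-\bW\bW^\UT)^{-1}$, expanding the $2\times2$ determinant yields the identity of rational functions
\begin{equation}\label{eq:GammaM}
\Gamma_M(\lambda)=\bigl(1-\theta\,\bar\bu^\UT\bm S\bW\bar\bv\bigr)^2-\theta^2\bigl(\bar\bu^\UT\bm S\bar\bu\bigr)\bigl(\|\bar\bv\|^2+\bar\bv^\UT\bW^\UT\bm S\bW\bar\bv\bigr).
\end{equation}
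By Assumption~\ref{ass:edge}, the $\Gamma_M$ are eventually holomorphic and uniformly bounded near each compact subset of the connected set $\Cx\setminus\supp(\mu)$. By Vitali's theorem, $\Gamma_M\to\Gamma$ locally uniformly there. If $\mathcal O\supset\Lambda$ is open, then $\Gamma$ has no zero on the compact set $[0,\kappa^2]\setminus\mathcal O$. For large $M$, neither has $\Gamma_M$, and Claim~1 follows.

By \eqref{eq:stieltjes} and analytic continuation, $\Gamma\cS_{\nu_1}=\cS_\mu$ and $\Gamma\cS_{\nu_2}=\cS_{\tmu}$ on $\Cx\setminus\R$. Let $\lambda_*\in\cK$. By dominated convergence, $\mathrm iy\,\cS_{\nu_j}(\lambda_*+\mathrm iy)\to\nu_j(\{\lambda_*\})$ as $y\downarrow0$. Therefore
\[
\Gamma'(\lambda_*)\,\nu_1(\{\lambda_*\})=\cS_\mu(\lambda_*),\qquad \Gamma'(\lambda_*)\,\nu_2(\{\lambda_*\})=\cS_{\tmu}(\lambda_*).
\]
Both right sides are nonzero, since $\theta^2\lambda_*\cS_\mu(\lambda_*)\cS_{\tmu}(\lambda_*)=1$. So both atoms are positive and the zero of $\Gamma$ at $\lambda_*$ is simple. Hurwitz's theorem now gives Claim~2.\qed

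\medskip
To justify Remark~\ref{rem:cont}, condition on the signals and view \eqref{eq:GammaM} at $\lambda_*$ as a polynomial in $(\bm U_W^\UT\bar\bu,\bm V_W^\UT\bar\bv)$, a uniform point of a product of two spheres. Its odd part in the first variable is $-2\theta\,\bar\bu^\UT\bm S\bW\bar\bv$, which is not identically zero since $\bm D\neq0$ in the setting of \cite{CLM}. Hence $\Gamma_M(\lambda_*)\neq0$ almost surely.

\section{Limits of the Gram--Schmidt Frame (Proposition~\ref{prop:frame})}\label{app:frame}

Hold $(\bu_*,\bm a,\bv_*,\bm b)$ fixed. The matrix $\bY$ and the vectors $\bw_k,\be_k$ of Definition~\ref{def:frame} are then Borel functions of $\bR$, which is Haar distributed on $\GG$. Define
\[
H_k(\bR)\bydef\{\bO\in\GG:\ \bO\be_j(\bR)=\be_j(\bR)\text{ for all }j\le k\},\qquad H_0=\GG.
\]
This is the product of the orthogonal groups of the complements of $\be_1,\dots,\be_k$ in the two blocks. Its elements also fix $\bw_1,\dots,\bw_k$. For $k\ge2$ they fix both signals, so \eqref{eq:model} and \eqref{eq:equiv} give, for every spectral matrix $\bB$,
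\begin{equation}\label{eq:rotate}
\bY(\bO\bR)=\bO_1\bY(\bR)\bO_2^\UT,\qquad \bB(\bO\bR)=\bO\bB(\bR)\bO^\UT\qquad(\bO\in H_k(\bR)).
\end{equation}

\subsection{Resampling the Noise}

\begin{lemma}[Resampling]\label{lem:resample}
Let $0\le k<4T+2$.
\begin{enumerate}
\item For $\bO\in H_k(\bR)$, replacing $\bR$ by $\bO\bR$ leaves $(\bw_j,\be_j)$ unchanged for $j\le k$. It leaves $(\bw_{k+1},\be_{k+1})$ unchanged if $\bw_{k+1}$ is an input, and multiplies both vectors by $\bO$ if $\bw_{k+1}$ is an output.
\item If, given $\bR$, the matrix $\bO$ is Haar distributed on $H_k(\bR)$, then $\bO\bR$ has the same law as $\bR$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Claim 1.} We use induction on $k$. For $k\ge1$ we have $\bO\in H_{k-1}(\bR)$, so each pair $(\bw_j,\be_j)$ with $j\le k$ is either unchanged or multiplied by $\bO$. Since $\bO$ fixes these vectors, all are unchanged. An input is a function of the earlier $\bw_j$ and the fixed data, so it is unchanged as well. An output has the form $\bB\bm f_t+\bB'\bm g_t$, where $\bB,\bB'$ are spectral and $\bO$ fixes $\bm f_t,\bm g_t$. By \eqref{eq:rotate}, it is multiplied by $\bO$. The substitutes behave in the same way, because the columns of $\bm I_L$ are unchanged and those of $\bR$ are multiplied by $\bO$. Finally, $\bO$ commutes with the projection onto $\spn(\be_1,\dots,\be_k)^\perp$, so the assertion passes to $\be_{k+1}$.

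\emph{Claim 2.} For bounded Borel $\psi$ on $\GG$, let $P_k\psi(\bR)=\int_{H_k(\bR)}\psi(\bO\bR)\,d\bO$, using the Haar probability measure. This is again a bounded Borel function. We must show that $\E P_k\psi(\bR)=\E\psi(\bR)$ for all $\psi$, which is clear for $k=0$.

Let $\bO\in H_k(\bR)$. By Claim~1, the group $H_{k+1}(\bO\bR)$ equals $H_{k+1}(\bR)$ if $\bw_{k+1}$ is an input, and $\bO H_{k+1}(\bR)\bO^\UT$ if it is an output. Accordingly, $P_kP_{k+1}\psi(\bR)$ equals
\[
\int_{H_k(\bR)}\int_{H_{k+1}(\bR)}\psi(\bm Q\bO\bR)\,d\bm Q\,d\bO
\qquad\text{or}\qquad
\int_{H_k(\bR)}\int_{H_{k+1}(\bR)}\psi(\bO\bm Q\bR)\,d\bm Q\,d\bO.
\]
For fixed $\bm Q\in H_{k+1}(\bR)\subset H_k(\bR)$, both $\bm Q\bO$ and $\bO\bm Q$ are Haar distributed on $H_k(\bR)$. Hence $P_kP_{k+1}=P_k$. If the claim holds for $k$, then
\[
\E P_{k+1}\psi(\bR)=\E P_kP_{k+1}\psi(\bR)=\E P_k\psi(\bR)=\E\psi(\bR).\qedhere
\]
\end{proof}

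\subsection{Proof of Proposition~\ref{prop:frame}}

Call a sequence of random variables $\Delta_M$ \emph{negligible} if $\sum_M\mathbb P(|\Delta_M|>\varepsilon)<\infty$ for every $\varepsilon>0$. This property depends only on the law of each $\Delta_M$ and is preserved by sums. By Borel--Cantelli, it implies $\Delta_M\to0$ almost surely.

Fix $k$ and take $\bO$ as in Lemma~\ref{lem:resample}(2). Let $\R^n$ be the block of $\be_{k+1}$, and let $\bm\Pi$ project this block onto the orthogonal complement of $\be_1,\dots,\be_k$. Given $\bR$, each of $\bO\be_{k+1}$ and $\bO^\UT\be_{k+1}$ is uniform on the unit sphere of the range of $\bm\Pi$. Each therefore has the conditional law of
\[
\bm\eta=\bm\Pi\bm\xi/\|\bm\Pi\bm\xi\|,\qquad \bm\xi\sim\mathcal N(0,\bm I_n)\text{ independent of everything else.}
\]

\paragraph{Proof of Claim 1.}
Let $\be_{k+1}=\bm x_t$. Let $y_i$ be the $i$-th row of $(\bu_*,\bm a,\sqrt M\bm x_1,\dots,\sqrt M\bm x_{t-1})$. For a bounded Lipschitz function $h$, put $\bar h(y)=\E h(y,\mathsf X_t)$ and
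\[
\Delta_M=\frac1M\sum_{i=1}^M\Bigl(h\bigl(y_i,\sqrt M\,\bm x_t[i]\bigr)-\bar h(y_i)\Bigr).
\]
Replacing $\bR$ by $\bO\bR$ keeps the $y_i$ and turns $\bm x_t$ into $\bO\bm x_t$. By Lemma~\ref{lem:resample}, the law of $\Delta_M$ is thus unchanged when $\bm x_t$ is replaced by $\bm\eta$. Replacing $\sqrt M\bm\eta$ by $\bm\xi$ then changes the average by at most $\mathrm{Lip}(h)\,\|\bm\eta-\bm\xi/\sqrt M\|$. By Fact~\ref{fact:gauss}, $\Delta_M$ is negligible.

Since $\bar h$ is again bounded and Lipschitz, induction on $t$ gives almost sure convergence of the empirical average of each such $h$ to the stated limit. A countable family of such functions determines weak convergence. The second moments converge too, by Assumption~\ref{ass:main}(b) and $\|\bm x_t\|=1$. Fact~\ref{fact:W2} gives the claim, and the same argument applies to the $\bm z_t$.

\paragraph{Proof of Claim 2.}
Dividing $\bB$ by $\max(1,\|\bB\|_{\rm op})$ preserves \eqref{eq:rotate}, so we may assume $\|\bB\|_{\rm op}\le1$. Transposing $\bB$ if needed, we may also assume that $\be$ comes after $\be'$. Thus $\be=\be_{k+1}$ comes from an input, $k\ge2$, and $\be'\in\{\be_1,\dots,\be_k\}$. Let $\bB_{ii}$ be the diagonal block acting on the block of $\be$. Replacing $\bR$ by $\bO\bR$ keeps $\be$, $\be'$ and $\Tr\bB_{ii}$, and turns $\bB$ into $\bO\bB\bO^\UT$. Since $\bO^\UT\be'=\be'$, Lemma~\ref{lem:resample} gives
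\[
\av{\be,\bB\be'}\stackrel{d}{=}\av{\bm\eta,\bB\be'},\qquad
\av{\be,\bB\be}-\tfrac1n\Tr\bB_{ii}\stackrel{d}{=}\av{\bm\eta,\bB_{ii}\bm\eta}-\tfrac1n\Tr\bB_{ii}.
\]
Both right sides are negligible by Fact~\ref{fact:gauss}.\qed

\section{State Evolution of OAMP (Theorem~\ref{thm:SE})}\label{app:SE}

Assume (R1) for now. Fix an outcome for which Assumption~\ref{ass:main}(b), Lemma~\ref{lem:spectral} and Proposition~\ref{prop:frame} hold, the last for the finitely many spectral matrices used below. From here on the argument is deterministic.

These matrices have bounded operator norms and the iterate denoisers are Lipschitz, so each $\bw_k$ has norm $O(\sqrt M)$. It suffices to show that every subsequence of dimensions has a further subsequence along which the theorem holds. We may therefore assume that all the coefficients $\av{\bw_k,\be_j}/\sqrt M$ converge. For $1\le t,j\le T$, put
\[
\gamma_{tj}=\lim\frac{\av{\bu_t,\bm x_j}}{\sqrt M},\qquad
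c_{tj}=\lim\frac{\av{\bm f_t,\bm p_j}}{\sqrt M},\qquad
c'_{tj}=\lim\frac{\av{\bm g_t,\bm q_j}}{\sqrt N}.
\]
These vanish for $j>t$, and all sums over $j$ below run from $1$ to $T$. Note that $\sqrt M\bm p_0\simeq\bu_*$ and $\sqrt N\bm q_0\simeq\bv_*$.

We prove by induction on $t$ that
\begin{equation}\label{eq:IH}
\bu_t\simeq\mu_{u,t}\bu_*+\sqrt M\sum_j\gamma_{tj}\bm x_j,\qquad
\sum_j\gamma_{sj}\gamma_{tj}=\Sigma_{u,st}\quad(s\le t),
\end{equation}
together with the analogous statement for $\bv_t$. This proves the theorem. Indeed, suppose \eqref{eq:IH} holds up to time $t$. By its second part, we may realize the state evolution variables as $\mathsf U_s=\mu_{u,s}\mathsf U_*+\sum_j\gamma_{sj}\mathsf X_j$ for $s\le t$. Its first part, Proposition~\ref{prop:frame}(1) and Fact~\ref{fact:W2} then give
\begin{equation}\label{eq:joint}
(\bu_*,\bm a,\sqrt M\bm x_{\le T},\bu_{\le t})\wc(\mathsf U_*,\mathsf A,\mathsf X_{\le T},\mathsf U_{\le t}).
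\end{equation}
Now let $t\ge1$, and assume the induction hypothesis at all earlier times.

\paragraph{Step 1: The divergence-free constraint removes the $\bm x_j$ from $\bm f_t$.}
Since the $f_s$ are Lipschitz, we may append $\bm f_1,\dots,\bm f_t$ and their limits $\mathsf F_1,\dots,\mathsf F_t$ to \eqref{eq:joint} at time $t-1$. Hence $\av{\bm f_t,\bu_*}/M\to\alpha_t$. For $j<t$, Gaussian integration by parts and \eqref{eq:divfree} give
\[
\frac{\av{\bm f_t,\bm x_j}}{\sqrt M}\to\E[\mathsf X_j\mathsf F_t]=\sum_{s<t}\gamma_{sj}\,\E[\partial_sf_t(\mathsf U_{<t};\mathsf A)]=0.
\]
By construction, $\bm f_t\in\spn(\bm p_0,\dots,\bm p_t,\bm x_1,\dots,\bm x_{t-1})$. The same reasoning applies to $\bm g_t$, so
\begin{equation}\label{eq:fg}
\bm f_t\simeq\alpha_t\bu_*+\sqrt M\sum_jc_{tj}\bm p_j,\qquad
\bm g_t\simeq\beta_t\bv_*+\sqrt N\sum_jc'_{tj}\bm q_j.
\end{equation}
This holds at earlier times as well. Since $\av{\bm f_s,\bm f_t}/M\to\E[\mathsf F_s\mathsf F_t]$ and $\av{\bm g_s,\bm g_t}/N\to\E[\mathsf G_s\mathsf G_t]$, orthonormality of the frame yields
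\begin{equation}\label{eq:cc}
\sum_jc_{sj}c_{tj}=\sigma^2_{f,st},\qquad \sum_jc'_{sj}c'_{tj}=\sigma^2_{g,st}\qquad(s\le t).
\end{equation}

\paragraph{Step 2: The trace-free constraint removes the $\bm p_j$ from $\bu_t$.}
Write $\bB_s=F_s(\bY\bY^\UT)$, $\tB_s=\tF_s(\bY\bY^\UT)\bY$ and $\bm m_s=\alpha_s\bB_s\bu_*+\beta_s\tB_s\bv_*$. Substituting \eqref{eq:fg} into \eqref{eq:OAMP} gives
\begin{equation}\label{eq:uexp}
\bu_s\simeq\bm m_s+\sqrt M\sum_jc_{sj}\bB_s\bm p_j+\sqrt N\sum_jc'_{sj}\tB_s\bm q_j\qquad(s\le t).
\end{equation}
Take $s=t$ and form the inner products with $\bm p_j$, $1\le j\le t$, and with $\bu_*$. By Proposition~\ref{prop:frame}(2), every term that pairs two distinct frame vectors vanishes in the limit, unless both are signal directions. Using Lemma~\ref{lem:spectral}(2), \eqref{eq:tracefree} and $L/M\to1+\delta^{-1}$, we are left with
\begin{align*}
\frac{\av{\bm p_j,\bu_t}}{\sqrt M}&=c_{tj}\frac{\Tr\bB_t}{M}+o(1)\to c_{tj}\av{F_t}_\mu=0,\\
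\frac{\av{\bu_*,\bu_t}}{M}&=\frac{\av{\bu_*,\bm m_t}}{M}+o(1)\to\alpha_t\av{F_t}_{\nu_1}+(1+\delta^{-1})\beta_t[\tF_t]=\mu_{u,t}.
\end{align*}
Since $\bu_t\in\spn(\bm p_0,\dots,\bm p_t,\bm x_1,\dots,\bm x_t)$, this proves the first part of \eqref{eq:IH}.

\paragraph{Step 3: The covariance.}
For $s\le t$, we compute the limit of $\av{\bu_s,\bu_t}/M$ in two ways. By the first part of \eqref{eq:IH}, it is $\mu_{u,s}\mu_{u,t}+\sum_j\gamma_{sj}\gamma_{tj}$. On the other hand, \eqref{eq:uexp}, Proposition~\ref{prop:frame}(2) and \eqref{eq:cc} give
\begin{equation}\label{eq:gram}
\frac{\av{\bu_s,\bu_t}}{M}=\frac{\av{\bm m_s,\bm m_t}}{M}+\sigma^2_{f,st}\frac{\Tr(\bB_s\bB_t)}{M}+\sigma^2_{g,st}\frac{\Tr(\tB_s^\UT\tB_t)}{M}+o(1).
\end{equation}
The matrices that occur here are
\[
\bB_s\bB_t=(F_sF_t)(\bY\bY^\UT),\qquad
\tB_s^\UT\tB_t=(\lambda\tF_s\tF_t)(\bY^\UT\bY),\qquad
\bB_s\tB_t=(F_s\tF_t)(\bY\bY^\UT)\bY,
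\]
and the last one with $s,t$ exchanged. By \eqref{eq:forms}, the four terms of $\av{\bm m_s,\bm m_t}/M$ converge to the first line of \eqref{eq:covu}. By \eqref{eq:traces}, the two trace terms converge to $\sigma^2_{f,st}\av{F_sF_t}_\mu$ and $\delta^{-1}\sigma^2_{g,st}\av{\lambda\tF_s\tF_t}_{\tmu}$. So \eqref{eq:gram} tends to $\Sigma_{u,st}+\mu_{u,s}\mu_{u,t}$. This proves the second part of \eqref{eq:IH}, and shows that $\Sigma_u$ is positive semidefinite.

For $\bv_t$, repeat Steps~2 and~3 with the two blocks exchanged. This swaps $(\bY,M,\mu,\nu_1,\alpha,\sigma_f)$ with $(\bY^\UT,N,\tmu,\nu_2,\beta,\sigma_g)$, and replaces $(F,\tF,\delta)$ by $(G,\tG,\delta^{-1})$. The result is $\mu_{v,t}$ and \eqref{eq:covv}. The induction is complete, and the theorem holds under (R1).

\paragraph{The case (R2).}
Choose an open set $\mathcal O\supset\Lambda$ on which the matrix denoisers up to time $T$ are bounded, and whose closure avoids $0$ if $0\notin\Lambda$. Redefine each of these denoisers outside $\mathcal O$ to equal its value at $0$. By Lemma~\ref{lem:outliers}(1), the spectra of $\bY\bY^\UT$ and $\bY^\UT\bY$ eventually lie in $\mathcal O\cup\{0\}$, so the iterates are unchanged for large $M$. By the same lemma, $\nu_1$, $\nu_2$ and the image of $|\nu_3|$ under squaring are carried by $\Lambda\cup\{0\}$, as are $\mu$ and $\tmu$. Hence the state evolution is unchanged and the new denoisers are regular. The case (R1) applies.\qed

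\section{Proof of Theorem~\ref{thm:spec}}\label{app:spec}

The indicators $\mathbf 1_{I_k}$ are regular, because the endpoints of $I_k$ lie outside $\Lambda\cup\{0\}$. By Lemmas~\ref{lem:spectral} and~\ref{lem:outliers}, for large $M$,
\[
\frac{\av{\bu^{(k)},\bu_*}^2}{M}=\av{\mathbf 1_{I_k}}_{\nu_{M,1}}\to\nu_1(\{\lambda_k\}).
\]
The starting point \eqref{eq:init} therefore satisfies
\[
\bu_1\simeq\frac{s_u}{\sqrt{\omega_1}}\sum_k\av{\bu^{(k)},\bu_*}\,\bu^{(k)}=F_1(\bY\bY^\UT)(s_u\bu_*),
\qquad\text{and likewise}\qquad \bv_1\simeq G_1(\bY^\UT\bY)(s_v\bv_*).
\]
Append $\bu_*$ to $\bm a$ and $\bv_*$ to $\bm b$, which preserves Assumption~\ref{ass:main}. The right sides are then the first step of an OAMP algorithm with $\bm f_1=s_u\bu_*$ and $\bm g_1=s_v\bv_*$. This step is trace-free, since $\mu(I)=\tmu(I)=0$. Theorem~\ref{thm:SE} applies to that algorithm. Each later update is a Lipschitz map of the earlier iterates, with a constant that stays bounded as $M\to\infty$. So the two trajectories remain asymptotically equivalent at every fixed time, and Fact~\ref{fact:W2} finishes the proof.\qed

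\section{Some Standard Facts}\label{app:facts}

\begin{fact}[Gaussian and uniform vectors]\label{fact:gauss}
Let $n\in\{M,N\}$ and $\bm\xi\sim\mathcal N(0,\bm I_n)$. Let the following be jointly independent of $\bm\xi$: an orthogonal projection $\bm\Pi$ of fixed corank, a matrix $\bB$ with $\|\bB\|_{\rm op}\le1$, a vector $\bm r$ with $\|\bm r\|\le1$, and points $y_1,\dots,y_n$. Put $\bm\eta=\bm\Pi\bm\xi/\|\bm\Pi\bm\xi\|$. Let $h$ be a bounded Borel function and $\bar h(y)=\E h(y,\xi_1)$. Then each of
\[
\Bigl\|\bm\eta-\frac{\bm\xi}{\sqrt n}\Bigr\|,\qquad \av{\bm\eta,\bm r},\qquad \av{\bm\eta,\bB\bm\eta}-\frac{\Tr\bB}{n},\qquad \frac1n\sum_{i=1}^n\bigl(h(y_i,\xi_i)-\bar h(y_i)\bigr)
\]
is negligible in the sense of Appendix~\ref{app:frame}, and so tends to zero almost surely.
\end{fact}

\begin{proof}
Condition on everything except $\bm\xi$. An average of $n$ independent centered variables with uniformly bounded fourth moments has fourth moment $O(n^{-2})$, so it is negligible by Markov's inequality. This covers the last quantity. After diagonalizing the symmetric part of $\bB$, it also covers $(\av{\bm\xi,\bB\bm\xi}-\Tr\bB)/n$, and in particular $\|\bm\xi\|^2/n-1$. The variables $\av{\bm\xi,\bm r}/\sqrt n$ and $\|(\bm I_n-\bm\Pi)\bm\xi\|/\sqrt n$ have fourth moments $O(n^{-2})$ as well. Finally,
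\[
\Bigl\|\bm\eta-\frac{\bm\xi}{\sqrt n}\Bigr\|\le\Bigl|1-\frac{\|\bm\xi\|}{\sqrt n}\Bigr|+\frac{2\|(\bm I_n-\bm\Pi)\bm\xi\|}{\sqrt n}
\]
is negligible, so $\bm\xi/\sqrt n$ may be replaced by $\bm\eta$ in the linear and quadratic forms.
\end{proof}

\begin{fact}[Wasserstein convergence {\cite[Definition~6.8 and Theorem~6.9]{Villani}}]\label{fact:W2}
For probability measures on $\R^\ell$ with finite second moments, the following are equivalent: convergence in Wasserstein-2 distance; weak convergence together with convergence of the mean squared norm; and convergence of the integral of every continuous function of at most quadratic growth.

In particular, $\wc$ implies convergence of normalized inner products, and it is preserved by Lipschitz maps applied row by row. It is also preserved when a vector $\bw$ is replaced by $\bw'\simeq\bw$, as one sees by coupling equal row indices.
\end{fact}

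\end{document}
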